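# A SHORT PROOF OF THE COMPARISON BETWEEN CONTINUOUSLY CONTROLLED AND CONTROLLED K-THEORY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Anderson, Connolly and Munkholm expressed continuously controlled lower $K$-theory as an extension of an inverse limit of $\epsilon$-controlled groups by a $\lim^1$ term. We derive their theorem from one localization sequence for categories of sequences of geometric modules. The operator "one minus shift" is analyzed by forming direct sums, and no matrix computation is needed. The reduced version follows without any hypothesis on path components.

**Contents.** 1. Introduction. 2. Geometric modules and additive categories. 3. Controlled $K$-theory. 4. $K$-theory with continuous control. 5. The basic exact sequence. 6. Tame pairs.

## 1. INTRODUCTION.

**1.1. The main results.** Throughout, $R$ is a ring and $\xi=(B\xleftarrow{p}H\xrightarrow{q}X)$ is a diagram of spaces with $B$ compact metric. We write $\xi_+=(B_+\leftarrow H\amalg X\to X)$ and $K_i(B;p)_c=\lim K_i(B;p)_\epsilon$. The groups are those of [ACM], and their definitions are recalled below.

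**Theorem 1.1.** *For every integer $i\le 1$ there is a natural short exact sequence*
$$0\to \lim{}^1K_i(B;p)_\epsilon\to K_i^{cc}(\xi_+)\to K_{i-1}(B;p)_c\to 0 .$$
*For $R=\mathbb Z$ it induces a natural short exact sequence of reduced groups*
$$0\to \lim{}^1\tilde K_i(B;p)_\epsilon\to \tilde K_i^{cc}(\xi_+)\to \tilde K_{i-1}(B;p)_c\to 0 .$$

When $X$ is a point, the middle group is $K_i^{cc}(c(B_+),B_+;\mathring c(p_+))$, and this is Theorem 1.1 of [ACM] with $i=2-j$. The general case is their Theorem 5.1. Their second theorem is a consequence.

**Theorem 1.2.** *There is a natural chain complex*
$$K_2(X)\to K_2^{cc}(\xi)\to K_1(B;p)_c\to K_1(X)\to K_1^{cc}(\xi)\to K_0(B;p)_c\to\cdots .$$
*For $i\le1$ its homology is $\lim^1K_i(B;p)_\epsilon$ at $K_i^{cc}(\xi)$, and zero at $K_i(B;p)_c$ and $K_i(X)$. For $R=\mathbb Z$ there is a reduced complex*
$$Wh(B;p)_c\to Wh(X)\to Wh^{cc}(\xi)\to\tilde K_0(B;p)_c\to\tilde K_0(X)\to\cdots$$
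*with the same homology from $Wh^{cc}(\xi)$ onward.*

**Remarks: 1)** The reduced statements in [ACM] assume that path components are open. This assumption turns out to be unnecessary.

**2)** Exactness at $K_1(B;p)_c$ and $K_1(X)$ was expected in [ACM], but not proved there. $\square$

**1.2. Background.** The $\epsilon$-controlled groups come from work of Chapman [Ch], Quinn [Q1], and Ranicki and Yamasaki [RY]. Since $\epsilon$-morphisms are not closed under composition, these groups are not defined as the $K$-groups of a category. The continuously controlled groups of [AM] are.

The proof in [ACM] bridges this gap by cutting automorphisms into bands along the cone direction. Injectivity requires truncating a product of thirteen elementary automorphisms. Surjectivity requires a $6\times6$ matrix computation, and exactness in the middle requires a splitting lemma. The lower degrees need a further comparison with the Whitehead groups of [RY]. We know of no other proof.

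Our argument has three steps.

(A) Sequences of finite modules, with morphisms whose sizes tend to zero, form an additive category $\mathcal S$ with a shift $s$. The kernel and cokernel of $1-s$ on $K_i\mathcal S$ are the required $\lim$ and $\lim^1$.

(B) The cone coordinate can be forgotten. Thus $K_*^{cc}(\xi_+)$ is computed by a category $\mathcal Q$ of countable modules on $H$, taken modulo finite ones.

(C) Sequences of countable modules give a localization sequence $\mathcal S\to\mathcal T\to\mathcal Q^\omega$. The sums $\bigoplus_{m\ge n}M_m$ invert $1-s$ on $K_*\mathcal T$. The sums $\bigoplus_{m<n}M_m$ show that $1-s$ is onto on $K_*\mathcal Q^\omega$, with kernel $K_*\mathcal Q$.

A diagram chase then gives the exact sequence. We quote the general $K$-theory in Section 2 and the three facts from [AM] listed in Section 4, which are also inputs to [ACM]. No result proved in [ACM] is used.

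**1.3. Historical remarks.** The summation map, the descent to lower degrees by crossing with a circle, the use of subdivision for reduced groups, and the first paragraph of the proof in Section 6 follow [ACM]. Performing a long chain of moves simultaneously goes back to [Ch] and [Q1]. Lemma 3.2 is the delooping argument of [PW]. The categories $\mathcal N$ and $\mathcal Q$ are controlled forms of the cone and suspension of [K] and [W].

Categories of sequences with improving control are familiar from [Ba] and [BLR]. Efimov [E] studies inverse limits through Calkin categories, and tail sums are used to invert $1-s$ for towers of stable categories in [T, Section 5]. Quinn [Q2] treats controlled $K$-theory as a homotopy inverse limit. Analogues of Theorem 1.1 for $C^*$-algebras appear in [WY] and [Bu].

## 2. GEOMETRIC MODULES AND ADDITIVE CATEGORIES.

A *geometric module* on a space $E$ is a set, its basis, with a map to $E$. A *morphism* is a formal $R$-linear combination of Moore paths from basis elements of the source to basis elements of the target. Composition is induced by concatenation. A *homotopy* $\Phi$ is a similar combination of end point fixing homotopies of paths, and $d\Phi$ is the difference of its two ends. We write $\varphi\simeq\psi$ if $\varphi-\psi=d\Phi$.

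The summands with nonzero coefficient are called *terms*. Each basis element of the source or target may occur in only finitely many terms. (In [ACM] this is required for the source. Their control conditions then imply it for the target.) A *geometric isomorphism* consists of a bijection of bases, with one path and one unit of $R$ for each matched pair.

Suppose that $E$ maps to a metric space. The *size* of a term is the least $r$ such that its image lies within $r$ of each of its end points. The size $|\varphi|$ is the supremum over the terms. We have
$$|\varphi+\psi|\le\max(|\varphi|,|\psi|),\qquad |\varphi\psi|\le|\varphi|+|\psi|,$$
and likewise for homotopies. An $\epsilon$-morphism or $\epsilon$-homotopy is one of size at most $\epsilon$.

We use the nonconnective $K$-theory of additive categories. It preserves finite products and filtered colimits, and a direct sum of functors induces the sum of the induced maps. In particular it vanishes if there is an endofunctor $U\cong 1\oplus U$. The group $K_0\mathcal A$ is the Grothendieck group of the idempotent completion. The group $K_1\mathcal A$ consists of classes of automorphisms. Such a class vanishes exactly when some stabilization $\varphi\oplus 1$, acting on an object $N^m$, is a product of elementary matrices over $\operatorname{End}N$.

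An additive category $\mathcal U$ is *filtered* by a full additive subcategory $\mathcal A$ if its objects have directed families of splittings $U=A_\alpha\oplus U_\alpha$, with $A_\alpha\in\mathcal A$, that are compatible with direct sums and have the following property. Every morphism $A\to U$ or $U\to A$ with $A\in\mathcal A$ factors through the inclusion of, or the projection to, some $A_\alpha$. The quotient $\mathcal U/\mathcal A$ is formed by killing the morphisms that factor through $\mathcal A$. For geometric modules, our splittings always come from partitions of bases.

**Theorem 2.1** ([K], [PW], [CP]). *In this situation there is a natural exact sequence*
$$\cdots\to K_i\mathcal A\to K_i\mathcal U\to K_i(\mathcal U/\mathcal A)\xrightarrow{\delta}K_{i-1}\mathcal A\to\cdots,\qquad i\in\mathbb Z .$$
*For $i=1$ the boundary is the index. In particular, if $U=A\oplus V=A'\oplus V'$ with $A,A'\in\mathcal A$, then an isomorphism $V\to V'$ defines an automorphism of $U$ in $\mathcal U/\mathcal A$ with boundary $[A]-[A']$.*

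Let $\mathcal A^\omega=\prod_{n\ge1}\mathcal A\big/\bigoplus_{n\ge1}\mathcal A$. Its objects are sequences, and two sequences of morphisms are identified if they agree for large $n$. It has the shift $(sM)_n=M_{n+1}$ and receives the diagonal $\Delta:\mathcal A\to\mathcal A^\omega$.

**Lemma 2.2.** *The sequence $0\to K_i\mathcal A\xrightarrow{\Delta}K_i\mathcal A^\omega\xrightarrow{1-s}K_i\mathcal A^\omega\to0$ is exact.*

**Proof:** On $\prod\mathcal A$ put $(PM)_n=\bigoplus_{m<n}M_m$ and $eM=M_1$. Then
$$sP\cong 1\oplus P\cong \Delta e\oplus Ps,\qquad e\Delta=1,\qquad s\Delta=\Delta .$$
Thus $(s-1)P=1$ and $P(s-1)=1-\Delta e$ on $K$-groups. This proves the statement with $\prod\mathcal A$ in place of $\mathcal A^\omega$.

The coordinate projections show that $K_*(\bigoplus\mathcal A)=\bigoplus K_*\mathcal A$ injects into $K_*(\prod\mathcal A)$. By Theorem 2.1 the quotient is $K_*\mathcal A^\omega$. On this subgroup $s$ is locally nilpotent, so $1-s$ is bijective. Dividing by it therefore changes neither the kernel nor the cokernel of $1-s$. $\square$

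## 3. CONTROLLED K-THEORY.

**3.1. The groups.** For $i\le1$, the group $K_i(B;p)_\epsilon$ is defined by *cycles* and *moves*. One divides the cycles by the equivalence relation generated by the moves, and takes the group associated to direct sum.

For $i=1$, a cycle is an $\epsilon$-endomorphism of a finite module on $H$ which has an $\epsilon$-morphism as inverse up to $2\epsilon$-homotopy. A move from $\varphi$ to $\psi$ is a $2\epsilon$-homotopy
$$\nu(\varphi\oplus1)\nu^{-1}\simeq(\psi\oplus1)\gamma .$$
Here $\nu$ is a geometric isomorphism of size $0$, and $\gamma=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ has size at most $\epsilon$.

For $i=0$, a cycle is an $\epsilon$-endomorphism $e$ of a finite module on $H$ such that $e^2$ is $2\epsilon$-homotopic to $e$. A move from $e$ to $e'$ is an isomorphism between $f=e\oplus1_L$ and $f'=e'\oplus1_L$, for some finite $L$. This means a pair of $\epsilon$-morphisms with $2\epsilon$-homotopies
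$$\psi\varphi\simeq f,\quad \varphi\psi\simeq f',\quad \varphi\simeq f'\varphi\simeq\varphi f,\quad \psi\simeq f\psi\simeq\psi f'.$$

For $i=-k<0$, the group is $\tilde K_{-k}(B,p,1,\epsilon)$ of [RY, Appendix]. One uses modules on $H\times\mathbb R^k$ that are finite over bounded subsets of $\mathbb R^k$, and measures size in $B\times\mathbb R^k$. A cycle is an $\epsilon$-controlled projective chain complex $P_1\to P_0$. A move is an $\epsilon$-chain equivalence after adding free complexes of the same kind. In this case the equivalence classes already form a group.

The constants in these definitions will not matter. A cycle or move is a fixed finite list of morphisms and homotopies, of size at most a fixed multiple of $\epsilon$, expressing the usual algebraic identities. Moreover, *a direct sum of moves is a move, with the same $\epsilon$.*

**3.2. Sequences.** For an inverse system of abelian groups $G=\{G_\epsilon\}$ put
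$$G^\omega=\operatorname*{colim}_{(\epsilon_n)}\ \prod_nG_{\epsilon_n}\Big/\bigoplus_nG_{\epsilon_n}.$$
The colimit runs over the nonincreasing positive sequences tending to $0$, which are directed by termwise comparison. The functor $G\mapsto G^\omega$ is exact. Let $(sx)_n$ be the image of $x_{n+1}$ in $G_{\epsilon_n}$.

**Lemma 3.1.** *The kernel and cokernel of $1-s$ on $G^\omega$ are $\lim G$ and $\lim^1G$.*

**Proof:** For each $\prod G_{\epsilon_n}$ this is the usual description of $\lim$ and $\lim^1$ by a cofinal tower. On the direct sum, $1-s$ is bijective. Enlarging $(\epsilon_n)$ gives a pro-isomorphism of towers, and filtered colimits are exact. $\square$

Let $Z$ be a circle or a closed subset of a Euclidean space. Define an additive category $\mathcal S(Z)$ as follows. An object is a sequence of modules on $H\times Z$, each finite over bounded subsets of $Z$. A morphism is a sequence of morphisms whose sizes in $B\times Z$ tend to $0$. Two morphisms are identified if, for large $n$, they are joined by homotopies whose sizes tend to $0$. Put $\mathcal S=\mathcal S(\mathrm{point})$.

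These categories carry the shift $s$. They are functorial in $\xi$, as are all later constructions, because maps between compact metric spaces are uniformly continuous.

**Lemma 3.2.** *There are natural isomorphisms, commuting with $s$,*
$$K_i\mathcal S(\mathbb R^k)\cong K_{i-k}\mathcal S,\qquad \operatorname{coker}\big(K_i\mathcal S\to K_i\mathcal S(S^1)\big)\cong K_{i-1}\mathcal S .$$
*For $k\ge1$, every object of $\mathcal S(\mathbb R^k)$ has class zero in $K_0$.*

**Proof:** Over a half space, let $(UM)_n$ be the sum of the inward translates of $M_n$ by $0,\frac1n,\frac2n,\dots$. Paths of length $1/n$ give $U\cong1\oplus U$, so $K_*\mathcal S(\mathbb R^k_\pm)=0$. This proves the last assertion, since every object is a sum of objects from the two halves.

Now let $(Z,A)$ be one of the pairs
$$(\mathbb R^k,\mathbb R^k_-),\quad(\mathbb R^k_+,\mathbb R^{k-1}),\quad(\mathbb R,\mathbb R-(0,1)),\quad(\mathbb R/\mathbb Z,0).$$
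Consider the objects with $M_n$ lying within $r_n$ of $A$, for some sequence $r_n\to0$. They filter $\mathcal S(Z)$. Sliding to the nearest point of $A$, for large $n$, shows that they form a category equivalent to $\mathcal S(A)$.

A term of size $r$ that meets $A$ lies within $2r$ of $A$. Hence the quotient category is unchanged if we admit only basis elements, paths and homotopies over $Z-A$. So the first two pairs have equivalent quotients, and so do the last two.

By Theorem 2.1, the first two pairs give $K_i\mathcal S(\mathbb R^k)\cong K_{i-1}\mathcal S(\mathbb R^{k-1})$. The last two identify $K_i\mathcal S(\mathbb R)$ with the cokernel of the split injection $K_i\mathcal S\to K_i\mathcal S(S^1)$. These identifications come from inclusions, quotient functors and boundary maps, all of which commute with $s$. $\square$

**Proposition 3.3.** *For $i\le1$ there is a natural isomorphism $\{K_i(B;p)_\epsilon\}^\omega\cong K_i\mathcal S$ commuting with $s$. Consequently $1-s$ on $K_i\mathcal S$ has kernel $K_i(B;p)_c$ and cokernel $\lim^1K_i(B;p)_\epsilon$.*

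**Proof:** Let $x=(x_n)$ be a sequence of $\epsilon_n$-cycles with $\epsilon_n\to0$. According to the value of $i$, it is an automorphism in $\mathcal S$, an idempotent in $\mathcal S$, or a complex in the idempotent completion of $\mathcal S(\mathbb R^k)$. It therefore has a class $[x]\in K_i\mathcal S$. In the last case we take the Euler characteristic and use Lemma 3.2, by which free complexes contribute zero. These classes generate $K_i\mathcal S$, and applying one move to each $x_n$ does not change $[x]$.

Suppose that $x_n$ is joined to $y_n$ by a chain of moves
$$x_n=x_{n,0},\ x_{n,1},\ \dots,\ x_{n,m_n}=y_n$$
of arbitrary length $m_n\ge1$. The forward moves in this chain add up to one move, and so do the backward moves. Hence
$$\Big[\Big(\bigoplus_{l<m_n}x_{n,l}\Big)_n\Big]=\Big[\Big(\bigoplus_{l>0}x_{n,l}\Big)_n\Big].$$
Cancelling the common summand in $K_i\mathcal S$ gives $[x]=[y]$. We thus have a well defined epimorphism, which is natural and commutes with $s$.

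For injectivity, note that any finite list of equations in $\mathcal S$ or $\mathcal S(\mathbb R^k)$ is witnessed, for large $n$, by morphisms and homotopies of size at most $\epsilon'_n$, where $\epsilon_n'\to0$. Since we may enlarge $(\epsilon_n)$, it suffices to find finitely many moves in the category itself.

If $i=1$ and $[x]=[y]$, then after stabilization $x=y\gamma_1\cdots\gamma_r$ with each $\gamma_l$ elementary. The partial products give the moves.

If $i=0$ and $[x]=[y]$, then $x\oplus1_L\cong y\oplus1_L$ for some $L$. This is one move.

If $i<0$ and $P_1\to P_0$ has Euler characteristic zero, choose a projective $P$ such that $P_1\oplus P$ and $P_0\oplus P$ are isomorphic to the same object of $\mathcal S(\mathbb R^k)$. Adding $1:P\to P$ shows that the complex is chain equivalent to a free one. It is therefore one move from zero. $\square$

## 4. K-THEORY WITH CONTINUOUS CONTROL.

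**4.1. Recollections.** The open mapping cylinder $X\cup H\times(0,1)$ of $q$ maps to the closed cone on $B$. We put $X$ at height $0$ and $B$ at height $1$. The category $\mathcal C(\xi)$ has as objects the modules on this cylinder that are finite below every height $t<1$. Its morphisms are continuously controlled morphisms modulo continuously controlled homotopies. *Continuous control* means that every neighborhood $U$ in the cone of a point $b\in B$ contains a neighborhood $V$ of $b$ such that each term meeting $V$ lies in $U$.

We use the following facts from [AM], in the form recalled in [ACM, Section 4.1]. That theory is set up for Hausdorff spaces, but our own arguments need no separation axiom.

**(C1)** For $i\ge0$, $K_i^{cc}(\xi)=K_i\mathcal C(\xi)$.

**(C2)** Put $\xi\times S^1=(B\times S^1\leftarrow H\times S^1\to X)$. For all $i$, the cokernel of $K_i^{cc}(\xi_+)\to K_i^{cc}((\xi\times S^1)_+)$ is naturally $K_{i-1}^{cc}(\xi_+)$.

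**(C3)** The inclusion $\xi\to\xi_+$ fits into a natural exact sequence
$$\cdots\to K_i(X)\to K_i^{cc}(\xi)\to K_i^{cc}(\xi_+)\to K_{i-1}(X)\to\cdots .$$
Here $K_i(X)$ is the sum of the groups $K_i(R\pi_1)$ over the path components of $X$. We need (C3) only for Theorem 1.2.

Continuous control is equivalent to the following condition.

$(*)$ *For every $\eta>0$, all but finitely many terms lie above height $1-\eta$ and have size at most $\eta$ in $B$.*

Indeed, cover $B$ by finitely many sets $V$ belonging to small sets $U$. They contain everything above some height, and all but finitely many terms begin above that height. This gives $(*)$. The converse holds because finitely many terms, having compact images, miss a neighborhood of $B$.

**4.2. Forgetting the height.** Call a morphism or homotopy on $H$ *decaying* if, for every $\eta>0$, only finitely many of its terms have size greater than $\eta$. Let $\mathcal N$ be the category of countable modules on $H$, with decaying morphisms modulo decaying homotopies. It is filtered by the subcategory $\mathcal F$ of finite modules. Put
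$$\mathcal Q=\mathcal N/\mathcal F .$$

**Proposition 4.1.** *Let $\mathcal C$ be $\mathcal C(\xi)$ or $\mathcal C(\xi_+)$. Let $\mathcal C_0$ consist of the objects with only finitely many basis elements in $H\times(0,1)$. Then $\mathcal C_0$ filters $\mathcal C$, and $\mathcal C/\mathcal C_0\simeq\mathcal Q$. For $\xi_+$ we have $K_*\mathcal C_0=0$, so that $K_*\mathcal C(\xi_+)\cong K_*\mathcal Q$ naturally.*

**Proof:** Define $\mathcal C'$ like $\mathcal C(\xi)$, but with all basis elements, paths and homotopies in $H\times(0,1)$. By $(*)$, projection to $H$ defines a functor $\mathcal C'\to\mathcal N$. We claim that it is an equivalence.

An object of $\mathcal N$ lifts by placing its $m$th basis element at height $1-2^{-m}$. Given lifts of the source and target, lift each path or homotopy by interpolating linearly between the heights of its end points, after parametrizing paths by $[0,1]$. Decaying data lift to data satisfying $(*)$, so the functor is full. Straightening the height shows that each morphism of $\mathcal C'$ is homotopic to the lift of its projection. Since homotopies lift too, the functor is faithful.

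By $(*)$, all but finitely many terms of a morphism or homotopy in $\mathcal C$ lie entirely in $H\times(0,1)$ or, in the case of $\xi_+$, entirely in $X\times(0,1)$. Hence $\mathcal C_0$ filters $\mathcal C$, and $\mathcal C/\mathcal C_0$ is equivalent to $\mathcal C'$ modulo finite modules. This is $\mathcal Q$.

For $\xi_+$, the inclusion of $X\times(0,1)$ into the mapping cylinder is a homotopy equivalence. An object, morphism or homotopy of $\mathcal C_0$ has only finitely many basis elements or terms not contained in this subspace, and these can be deformed into it. So the claim, applied to $X\to\mathrm{point}$, identifies $\mathcal C_0$ with the category $\mathcal N$ of that map. There all sizes are zero. The countable sum $UM=M\oplus M\oplus\cdots$ is then a functor with $U\cong1\oplus U$. $\square$

## 5. THE BASIC EXACT SEQUENCE.

**5.1. The unreduced groups.** The sum of a sequence of decaying morphisms whose sizes tend to $0$ is again decaying, and the same holds for homotopies. In particular $\Sigma M=\bigoplus_nM_n$ defines a functor $\Sigma:\mathcal S\to\mathcal Q$.

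**Theorem 5.1.** *There is a natural exact sequence*
$$\cdots\to K_i\mathcal S\xrightarrow{1-s}K_i\mathcal S\xrightarrow{\ \Sigma\ }K_i\mathcal Q\xrightarrow{\ \partial\ }K_{i-1}\mathcal S\xrightarrow{1-s}K_{i-1}\mathcal S\to\cdots,\qquad i\in\mathbb Z .$$

**Proof:** Define $\mathcal T$ like $\mathcal S$, but with countable modules and with each morphism and homotopy decaying. Sizes must still tend to $0$ with $n$. Choosing a finite subset of each basis shows that $\mathcal S$ filters $\mathcal T$.

We claim that $\mathcal T/\mathcal S\to\mathcal Q^\omega$ is an isomorphism. The objects are the same. The functor is full, because deleting finitely many terms from a decaying $\varphi_n$ makes $|\varphi_n|\le1/n$. Suppose that $(\varphi_n)$ maps to zero. Then for large $n$ we have $\varphi_n=f_n+d\Phi_n$, where $f_n$ has finitely many terms and $\Phi_n$ is decaying. Absorbing the ends of finitely many terms of $\Phi_n$ into $f_n$, we arrange that $|\Phi_n|\le1/n$. Then $|f_n|\to0$, and $(f_n)$ factors through $\mathcal S$. This proves the claim.

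Theorem 2.1 now gives an exact sequence, commuting with $D=1-s$,
$$\cdots\to K_i\mathcal S\xrightarrow{a}K_i\mathcal T\xrightarrow{b}K_i\mathcal Q^\omega\xrightarrow{\delta}K_{i-1}\mathcal S\to\cdots .$$

The tail sums
$$(TM)_n=\bigoplus_{m\ge n}M_m$$
define an endofunctor of $\mathcal T$. Indeed, $\bigoplus_{m\ge n}\varphi_m$ is decaying and has size $\sup_{m\ge n}|\varphi_m|$, which tends to $0$. The same applies to homotopies. We have $T\cong1\oplus sT$ and $sT\cong Ts$. Also, a tail sum of finite modules agrees in $\mathcal Q$ with the total sum. Therefore
$$DT=TD=1\ \text{ on }K_*\mathcal T,\qquad bTa=\Delta\Sigma. \tag{1}$$
On $K_*\mathcal Q^\omega$, Lemma 2.2 says that $D$ is onto and that its kernel is the image of the injection $\Delta$.

Put $\partial=\delta\Delta$. Consecutive maps in the asserted sequence compose to zero, since
$$\Delta\Sigma D=ba=0,\qquad \partial\Sigma=\delta bTa=0,\qquad D\partial=\delta D\Delta=0.$$
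It remains to prove three inclusions.

*Suppose $\Sigma x=0$.* Then $bTax=0$, so $Tax=ax'$ for some $x'$. Hence $a(x-Dx')=0$, and $x-Dx'=\delta y$ for some $y$. Writing $y=Dy'$ gives $x=D(x'+\delta y')$.

*Suppose $\partial y=0$.* Then $\Delta y=bz$ for some $z$. Since $bDz=0$, we have $Dz=ax$ for some $x$. Thus $\Delta y=bTax=\Delta\Sigma x$, and $y=\Sigma x$.

*Suppose $Dx=0$, where $x\in K_{i-1}\mathcal S$.* Then $ax=TaDx=0$, so $x=\delta y$ for some $y$. Since $\delta Dy=0$, we have $Dy=bz=DbTz$ for some $z$. Hence $y-bTz=\Delta w$ for some $w$, and $x=\partial w$. $\square$

**Proof of Theorem 1.1, unreduced version:** For $i\ge0$, Theorem 5.1, Proposition 4.1 and (C1) give a natural exact sequence
$$0\to\operatorname{coker}(D\,|\,K_i\mathcal S)\to K_i^{cc}(\xi_+)\to\ker(D\,|\,K_{i-1}\mathcal S)\to0. \tag{2}$$
Since $\xi$ is a retract of $\xi\times S^1$, the sequence for $\xi$ is a natural direct summand of the sequence for $\xi\times S^1$. By Lemma 3.2 and (C2), the complementary summand is a sequence (2) for $\xi$ in degree $i-1$. So (2) exists for all $i$, by descending induction. For $i\le1$, Proposition 3.3 identifies its outer terms. $\square$

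**5.2. The reduced groups.** Now let $R=\mathbb Z$. In negative degrees, reduced and unreduced groups agree by definition. For $i=0,1$, the group $\tilde K_i(B;p)_\epsilon$ is the quotient by the *geometric cycles*. For $i=1$ these are the geometric automorphisms. For $i=0$ they are the diagonal cycles whose diagonal entries are zero or single loops.

Similarly $\tilde K_i^{cc}(\xi)=K_i^{cc}(\xi)/F_i(\xi)$. Here $F_1(\xi)$ consists of the classes of geometric automorphisms in $\mathcal C(\xi)$, and $F_0(\xi)$ is generated by the objects of $\mathcal C(\xi)$. One writes $Wh$ for $\tilde K_1$.

**Lemma 5.2.** *Objects have class zero in $K_0\mathcal N$, and geometric automorphisms have class zero in $K_1\mathcal N$.*

**Proof:** If $x$ is an object, or a geometric automorphism with constant paths, then $x^\infty=x\oplus x\oplus\cdots$ exists in $\mathcal N$. Since $x\oplus x^\infty\cong x^\infty$, we get $[x]=0$.

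Let $\varphi$ be any geometric automorphism. A *subdivision* $\varphi'$ is formed by cutting each path into finitely many pieces, with a new basis element at each cut and the sign carried by the last piece. Slide the new basis elements back to the beginning of their paths. This decaying isomorphism conjugates $\varphi'$ to $(\varphi\oplus1)\pi$, where $\pi$ cyclically permutes each resulting cluster by constant paths. Hence $[\varphi']=[\varphi]$.

Put $\varphi_0=\varphi$, and let $\varphi_m$ be a subdivision of $\varphi_{m-1}$ of size at most $1/m$. Then $\bigoplus_{m\ge0}\varphi_m$ is decaying, and $\bigoplus_{m\ge1}\varphi_m$ is a subdivision of it. Their classes agree, so $[\varphi]=0$. $\square$

**Proof of Theorem 1.1, reduced version:** Let $G_i\subset K_i\mathcal S$ be generated by the sequences of geometric cycles, for $i=0,1$. Proposition 3.3 gives $\{\tilde K_i(B;p)_\epsilon\}^\omega=K_i\mathcal S/G_i$.

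By Lemma 5.2 and Theorem 5.1, $G_1\subset\ker\Sigma=\operatorname{im}D$. Hence
$$\lim{}^1K_1(B;p)_\epsilon\cong\lim{}^1\tilde K_1(B;p)_\epsilon. \tag{3}$$

A geometric idempotent in $\mathcal S$ is the direct sum of zero and an invertible idempotent, which must be an identity. So $G_0$ is generated by the objects of $\mathcal S$. Taking ranks in each path component maps $G_0$ onto $(\mathbb Z\pi_0H)^\omega$, where $\mathbb Z\pi_0H$ is regarded as a constant system. This map is injective by Proposition 3.3, because two finite modules of equal rank are joined by a chain of arbitrarily small geometric isomorphisms. Thus $D$ is onto on $G_0$, with kernel $\mathbb Z\pi_0H$. The snake lemma gives
$$\lim{}^1K_0(B;p)_\epsilon\cong\lim{}^1\tilde K_0(B;p)_\epsilon,\qquad K_0(B;p)_c/\mathbb Z\pi_0H\cong\tilde K_0(B;p)_c. \tag{4}$$

Lemma 5.2 and Proposition 4.1 show that $F_0(\xi_+)=0$. In view of (3) and (4), it remains to prove that
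$$\partial\ \text{ maps }F_1(\xi_+)\text{ isomorphically onto }\mathbb Z\pi_0H. \tag{5}$$

Let $\varphi$ be a geometric automorphism in $\mathcal C(\xi_+)$. Its image in $\mathcal Q$ is given by a module $M=A\oplus V=A'\oplus V'$, with $A$ and $A'$ finite, and a geometric isomorphism $V\to V'$. For each $n$, delete the paths of size greater than $1/n$, and transfer their initial and final basis elements to $A$ and $A'$ respectively. This leaves $\operatorname{rk}A-\operatorname{rk}A'\in\mathbb Z\pi_0H$ unchanged. The remaining paths form an isomorphism in $\mathcal T$ representing $\Delta\varphi$. The index formula therefore gives
$$\partial[\varphi]=\operatorname{rk}A-\operatorname{rk}A'.$$

If this is zero, there is a geometric isomorphism $A\to A'$. Adding it to $V\to V'$ lifts $\varphi$ to a geometric automorphism in $\mathcal N$, so $[\varphi]=0$ by Lemma 5.2.

Finally, for $h\in H$, the rays $\{h\}\times(0,1)$ and $\{q(h)\}\times(0,1)$ meet at $q(h)$ to form a line. Place a copy of $\mathbb Z$ along this line and shift it by one step. This geometric automorphism has index $\pm[h]$. This proves (5), and with it Theorem 1.1. $\square$

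## 6. TAME PAIRS.

For a compact metrizable pair $(\overline Y,C)$ with $C$ tame, [ACM] defines $K_*^{cc}(\overline Y,C;id_Y)$ to be $K_*^{cc}$ of the holink diagram $C\leftarrow Holink(C,\overline Y)\to\overline Y-C$. Their Theorem 1.2 is thus a special case of ours.

**Proof of Theorem 1.2:** For $i\le2$, sequence (2) and Proposition 3.3 give an epimorphism $K_i^{cc}(\xi_+)\to K_{i-1}(B;p)_c$ with kernel $L_i=\operatorname{coker}(D\,|\,K_i\mathcal S)$. If $B$ is a point, then $\mathcal S=\mathcal F^\omega$, and $L_i=0$ by Lemma 2.2. Naturality for $\xi\to(\mathrm{point}\leftarrow H\to X)$ therefore shows that the boundary in (C3) kills $L_i$. Dividing that exact sequence by the subgroups $L_i$ gives the first complex, with the stated homology.

Down to $K_0^{cc}(\xi_+)$, we may take the exact sequence just used to be the localization sequence of $\mathcal C_0\subset\mathcal C(\xi)$, by Proposition 4.1. Then, for $i=0,1$, the map $K_i(B;p)_c\to K_i(X)$ forgets control and applies $q$. It suffices to check this when $B$ is a point. There it is the naturality of $\delta$ for the functors $\Delta:\mathcal N\to\mathcal N^\omega=\mathcal T$ and $\mathcal N\simeq\mathcal C'\to\mathcal C(\xi)$.

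From $Wh(X)$ onward, the reduced complex is the quotient by the subcomplex
$$\{\text{trivial units}\}\to F_1(\xi)\to\mathbb Z\pi_0H\xrightarrow{q_*}\mathbb Z\pi_0X\to F_0(\xi)\to0 .$$
This subcomplex is exact at its last three groups:

* If $q(h)$ and $q(h')$ are joined by a path, the shift along the resulting line has index $\pm([h]-[h'])$.
* An element of $\mathbb Z\pi_0X$ that dies in $K_0^{cc}(\xi)$ lies in $q_*K_0(H)$. Taking ranks puts it in $q_*\mathbb Z\pi_0H$.
* Modules in $H\times(0,1)$ have class zero, by Lemma 5.2.

By (5), a cycle in $F_1(\xi)$ dies in $K_1^{cc}(\xi_+)$, and so is a boundary in the unreduced complex. The long exact homology sequence now shows that the quotient has the same homology from $Wh^{cc}(\xi)$ onward.

The first arrow $Wh(B;p)_c\to Wh(X)$ again forgets control. An element of its source is represented by $x=[(\varphi_n)]\in K_1\mathcal S$ with $Dx\in G_1$. By (1), $ax=TaDx$ is the class of a sequence of geometric automorphisms. Lemma 5.2 gives $[\varphi_n]=0$ in $K_1\mathcal N$ for large $n$, hence also in $K_1^{cc}(\xi)$. So the first two arrows compose to zero. $\square$
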